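\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{Dominating surface group representations by inflating triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Deroin and Tholozan: an isometric action of a closed surface group on a Hadamard manifold of curvature at most $-1$ is either strictly dominated by a Fuchsian representation, or Fuchsian on an invariant hyperbolic plane. The dominating surface is obtained by lengthening the edges of a one-vertex triangulation until the angle at the vertex is $2\pi$. The proof uses no partial differential equation and no uniformization theorem, and it applies to all complete $\CAT(-1)$ spaces.
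\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a closed connected oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$. The holonomy $j:\Gamma\to\Isom^+(\H^2)$ of a hyperbolic metric on $S$ is called a \emph{Fuchsian} representation. It \emph{dominates} a representation $\rho:\Gamma\to\Isom(M)$ when some $1$-Lipschitz map $f:\H^2\to M$ is $(j,\rho)$-equivariant, meaning that
\[ f\circ j(\gamma)=\rho(\gamma)\circ f\qquad\text{for all }\gamma\in\Gamma. \]
It does so \emph{strictly} when $f$ can be taken with Lipschitz constant less than $1$.

Our purpose is to give a simpler proof of the main theorem of \cite{DT}.

\begin{theo}[Deroin--Tholozan]\label{t:main}
Let $M$ be a smooth, complete, simply connected Riemannian manifold of sectional curvature at most $-1$. For every representation $\rho:\Gamma\to\Isom(M)$, there are a Fuchsian representation $j$ and a $(j,\rho)$-equivariant map $f:\H^2\to M$ which is either $\lambda$-Lipschitz for some $\lambda<1$, or a totally geodesic isometric embedding.
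\end{theo}

Thus $j$ always dominates $\rho$, and does so strictly unless $\rho$ preserves a totally geodesic plane of curvature $-1$ on which it is Fuchsian. A comparison of areas shows that this exception is necessary \cite{DT}. The theorem implies that the translation lengths of $\rho$ are bounded by those of a hyperbolic surface. For $M=\H^2$, it shows that every non-Fuchsian representation into $\PSL(2,\R)$ is one of the two factors of the holonomy of a closed anti-de Sitter $3$-manifold. See \cite{DT,GKW,Tholozan} for these applications.

\subsection{Earlier proofs}
Deroin and Tholozan take for $f$ an equivariant harmonic map. They rely on Labourie's existence theorem, the Hitchin--Wolf parametrization of Teichm\"uller space, Bochner identities and a strong maximum principle. Independently, Gu\'eritaud, Kassel and Wolff \cite{GKW} treated representations into $\PSL(2,\R)$ by means of folded hyperbolic structures. Daskalopoulos, Mese, Sanders and Vdovina \cite{DMSV} treated convex cocompact actions on $\CAT(-1)$ spaces, using harmonic maps with singular targets.

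The simplest general proof that we know of, and the closest to ours, is due to Martin-Baillon \cite{MB}. It covers all complete $\CAT(-1)$ spaces. He takes a one-vertex triangulation of $S$ and minimizes a discrete energy, so that the comparison triangles form a hyperbolic cone surface with angle at least $2\pi$. He then uniformizes this surface and applies Minda's strong form of the Ahlfors--Schwarz lemma. Degenerate triangles call for an additional desingularization, and representations with a fixed point at infinity for a separate reduction taken from \cite{DT}.

\subsection{Strategy of the proof}
We start from the same triangulation as \cite{MB}. A point $x\in M$ determines a comparison triangle for each face, and we consider the total area $A(x)$ of these triangles. A hyperbolic metric on $S$ has area $(4g-4)\pi$.

If $A(x)<(4g-4)\pi$ for some $x$, we multiply the hyperbolic cosines of all edge lengths by a common factor. The new triangles project onto the old ones by explicit strict contractions. By the intermediate value theorem, some factor makes the total area equal to $(4g-4)\pi$. \emph{Since there is only one vertex, this single equation says that the glued surface is smooth.} This step replaces both uniformization and the Ahlfors--Schwarz lemma, and it applies unchanged to degenerate triangles.

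If $A\geq(4g-4)\pi$ everywhere, the total length of the edges has a minimum. There the edge directions must go once around a great circle, which yields the invariant plane. Fixed points at infinity need no separate treatment.

Several ingredients are borrowed. The deformation of lengths is that of Izmestiev \cite{Izmestiev}, who raises one vertex of a triangle perpendicularly to its plane in order to remove cone points from a disk while increasing its area. We raise all three vertices, in independent directions, and use the orthogonal projections to build the dominating map. Bounding the cone angle by minimizing over $x$ is the idea of \cite{MB}. The use of two opposite points of a closed curve in Lemma \ref{l:circle} comes from Horn's proof of Fenchel's theorem \cite{Horn}. Our contribution is the alternative on $A$, and the observation that with one vertex the deformation produces the dominating surface directly.

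Section \ref{s:triangles} contains two lemmas about a single triangle. Theorem \ref{t:main} is proved in Section \ref{s:proof}, using only these lemmas and the textbook facts of subsection \ref{ss:facts}. Section \ref{s:cat} explains why the proof also works for $\CAT(-1)$ spaces.

\section{Triangles in negative curvature}\label{s:triangles}

\subsection{Comparison geometry}\label{ss:facts}
Let $M$ be as in Theorem \ref{t:main}. It is a $\CAT(-1)$ space (see \cite[Chapters II.1 and II.2]{BH}). In particular two points $x,y$ are joined by a unique geodesic $[x,y]$, local geodesics are minimizing, and the distance function is convex. We write $\Sigma_x$ for the unit sphere of $T_xM$, with its angular distance $\angle$.

If $y$ and $y'$ lie at distances $r$ and $r'$ from $x$, in the directions $u$ and $u'$, then
\begin{equation}\label{eq:cos}
\cosh d(y,y')\geq\cosh r\cosh r'-\sinh r\sinh r'\cos\angle(u,u'),
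\end{equation}
with equality in $\H^2$. Triangles are thin: if $z\in[x,y]$ and $d(y,y')\leq C<d(y,z)$, then
\begin{equation}\label{eq:thin}
d(z,[x,y'])\leq e^{-d(y,z)}\sinh C .
\end{equation}
This follows from the law of sines in $\H^2$, and passes to $M$ by comparison.

The \emph{comparison triangle} of three points of $M$ is the convex hull $\Delta$ of three points of $\H^2$ with the same mutual distances. It is \emph{degenerate} if it is a segment or a point. If $a,b,c$ are the hyperbolic cosines of its side lengths, the hyperbolic Heron formula reads
\begin{equation}\label{eq:heron}
\tan\frac{\Area(\Delta)}{2}=\frac{\sqrt{1+2abc-a^2-b^2-c^2}}{1+a+b+c}.
\end{equation}
The area is therefore less than $\pi$, and is a continuous function of the side lengths, degenerate triangles included. When no side has length zero, it equals $\pi$ minus the sum of the angles.

We will often use that a $1$-Lipschitz map on a segment is isometric as soon as it preserves the distance between the endpoints.

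\subsection{Filling a triangle}
The next lemma is classical. It is a special case of Reshetnyak's majorization theorem \cite{Reshetnyak}, and also of the Kirszbraun theorem of Lang and Schroeder \cite{LS}. For completeness we recall the usual Kirszbraun argument.

\begin{lem}\label{l:fill}
Let $\Delta$ be the comparison triangle of $x_1,x_2,x_3\in M$, with vertices $p_1,p_2,p_3$. There is a $1$-Lipschitz map $\Delta\to M$ which sends each $p_i$ to $x_i$, and hence each side $[p_i,p_k]$ isometrically onto $[x_i,x_k]$.
\end{lem}

\begin{proof}
It suffices to extend a $1$-Lipschitz map $p_i\mapsto x_i$, defined on any finite subset of $\Delta$, to one more point $p$. We can then extend to a countable dense set by induction, and to $\Delta$ by continuity.

Let $y\in M$ minimize $\max_i\big(d(y,x_i)-d(p,p_i)\big)$. If the minimum is at most $0$, send $p$ to $y$. Otherwise, keep only the indices which realize the maximum, so that $r_i:=d(y,x_i)>d(p,p_i)$. Let $u_i\in\Sigma_y$ point towards $x_i$. By minimality no vector makes an acute angle with every $u_i$, so $\sum a_i\sinh(r_i)u_i=0$ for some $a_i\geq0$, not all zero. Summing \eqref{eq:cos} at $y$, and the corresponding equality at $p$, gives
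\[
\sum_{i,k}a_ia_k\cosh d(x_i,x_k)\geq\Big(\sum_i a_i\cosh r_i\Big)^2>\Big(\sum_i a_i\cosh d(p,p_i)\Big)^2\geq\sum_{i,k}a_ia_k\cosh d(p_i,p_k).
\]
This is impossible for a $1$-Lipschitz map.
\end{proof}

\subsection{Inflating a triangle}

\begin{lem}\label{l:inflate}
Let $\Delta\subset\H^2$ be a triangle, possibly degenerate, and let $t>0$. Replacing each side length $\ell$ by $\arcosh(\cosh^2t\,\cosh\ell)$ gives a non-degenerate hyperbolic triangle $\Delta_t$. There is a map $\Delta_t\to\Delta$ with Lipschitz constant less than $1$, which sends vertices and sides to the corresponding vertices and sides, and whose restriction to a side depends only on $\ell$ and $t$.
\end{lem}

\begin{proof}
View $\H^2$ and $\H^5$ as the hyperboloids of $\R^{2,1}$ and $\R^{2,1}\oplus\R^3$. A point of $\H^5$ can be written $(\cosh r\cdot p,\ \sinh r\cdot v)$ with $r\geq0$, $p\in\H^2$ and $v\in\mathbb S^2$, and the metric is
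\[ dr^2+\cosh^2r\;g_{\H^2}+\sinh^2r\;g_{\mathbb S^2}. \]
The orthogonal projection to $\H^2$, which sends this point to $p$, thus has differential of norm $1/\cosh r$.

Let $p_1,p_2,p_3$ be the vertices of $\Delta$, let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and set
\[ P_i=(\cosh t\cdot p_i,\ \sinh t\cdot e_i). \]
These vectors are linearly independent, so they span a non-degenerate totally geodesic triangle. This triangle is $\Delta_t$, since $\cosh d(P_i,P_k)=\cosh^2t\,\cosh d(p_i,p_k)$ for $i\neq k$.

The points of $\Delta_t$ are the $[\sum a_iP_i]$ with $a_i\geq0$ not all zero, where brackets denote rescaling to the hyperboloid. The projection sends $[\sum a_iP_i]$ to $[\sum a_ip_i]\in\Delta$, which proves the assertions about vertices and sides. The $\R^3$-component of $\sum a_iP_i$ never vanishes, so $r$ has a positive minimum $r_0$ on $\Delta_t$. As $\Delta_t$ is convex, the projection is $(1/\cosh r_0)$-Lipschitz on it.
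\end{proof}

Put $\Delta_0=\Delta$. Passing to $\Delta_t$ multiplies $a,b,c$ in \eqref{eq:heron} by $\cosh^2t$. The numerator then grows like $\cosh^3t$ and the denominator like $\cosh^2t$. Hence
\begin{equation}\label{eq:limit}
t\mapsto\Area(\Delta_t)\text{ is continuous on }[0,\infty)\text{ and tends to }\pi\text{ as }t\to\infty.
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Present $S$ as the standard $4g$-gon with identified sides, and draw the diagonals from one corner. We obtain a triangulation with one vertex and $4g-2$ faces, in which each edge borders two distinct faces. Lift it to the universal cover $\widetilde S$ and fix a vertex $o$. The group $\Gamma$ acts simply transitively on the vertices.

We abbreviate $\rho(\gamma)x$ to $\gamma x$. Each $x\in M$ defines an equivariant map $\gamma o\mapsto\gamma x$ on the vertices. It therefore assigns a length to each edge of $S$ and a comparison triangle $\Delta^T(x)$ to each face $T$. Set
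\[ A(x)=\sum_T\Area\big(\Delta^T(x)\big). \]
Theorem \ref{t:main} follows at once from the next two propositions.

\begin{prop}\label{p:small}
If $A(x)<(4g-4)\pi$ for some $x\in M$, then a Fuchsian representation strictly dominates $\rho$.
\end{prop}

\begin{prop}\label{p:large}
If $A(x)\geq(4g-4)\pi$ for every $x\in M$, then there are a Fuchsian representation $j$ and a $(j,\rho)$-equivariant totally geodesic isometric embedding $\H^2\to M$.
\end{prop}

\subsection{Proof of Proposition \ref{p:small}}\label{ss:small}
By \eqref{eq:limit}, the total area of the inflated triangles $\Delta^T_t(x)$ is continuous in $t$, starts at $A(x)$, and tends to $(4g-2)\pi$. Choose $t>0$ for which it equals $(4g-4)\pi$, and glue these triangles according to the triangulation. All their corners meet at the unique vertex, where the total angle is
\[ (4g-2)\pi-(4g-4)\pi=2\pi. \]
We get a smooth hyperbolic metric on $S$. Let $j$ be its holonomy, and identify $\widetilde S$ with $\H^2$.

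On one lift of each face $T$, define $f$ as the composition
\[ \Delta^T_t(x)\longrightarrow\Delta^T(x)\longrightarrow M \]
of the maps of Lemmas \ref{l:inflate} and \ref{l:fill}, sending each vertex $\gamma o$ to $\gamma x$. Extend $f$ to the other lifts by equivariance. An edge $[\gamma o,\gamma'o]$ is mapped onto $[\gamma x,\gamma'x]$, with a parametrization that depends only on $t$ and $d(\gamma x,\gamma'x)$. So the definitions on adjacent faces agree.

As $S$ has finitely many faces, there is a $\lambda<1$ such that $f$ is $\lambda$-Lipschitz on every face. A segment of $\H^2$ splits into finitely many segments contained in faces, so $f$ is $\lambda$-Lipschitz on $\H^2$. \qed

\subsection{Proof of Proposition \ref{p:large}}
Assume that $A\geq(4g-4)\pi$ on $M$. Each of the $4g-2$ triangles $\Delta^T(x)$ has area less than $\pi$, so at most one of them is degenerate. In particular no edge has length zero.

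Let $\gamma_1o,\dots,\gamma_no$ be the other endpoints of the edges at $o$, in cyclic order, with indices modulo $n$. Reversing the edges of $S$ shows that the list $(\gamma_i)$ is permuted by inversion. Consider
\[ E(x)=\sum_{i=1}^n d(x,\gamma_ix). \]

\begin{lem}\label{l:min}
The sublevel sets of $E$ are bounded. Hence $E$ attains its minimum.
\end{lem}

\begin{proof}
Suppose that $E(x_m)\leq C$ for all $m\geq0$ and that $d(x_0,x_m)\to\infty$. Let $y_m$ be the midpoint of $[x_0,x_m]$. By convexity, $E(y_m)\leq C$. The point $\gamma_iy_m$ is the midpoint of $[\gamma_ix_0,\gamma_ix_m]$. By \eqref{eq:thin} its distance to $[\gamma_ix_0,x_m]$ tends to $0$, and by \eqref{eq:thin} again so does its distance to $[x_0,x_m]$. Along a subsequence, the side lengths of each triangle $(y_m,\gamma_iy_m,\gamma_{i+1}y_m)$ therefore converge to those of a degenerate triangle. Then $A(y_m)\to0$, a contradiction.
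\end{proof}

From now on, $x$ is a point where $E$ is minimal. Let $u_i\in\Sigma_x$ be the direction of $[x,\gamma_ix]$ and $m_i$ its midpoint. Since $\gamma_i^{-1}m_i$ is the midpoint of $[x,\gamma_i^{-1}x]$, we have
\[ E(y)\leq\sum_i\big(d(y,m_i)+d(y,\gamma_i^{-1}m_i)\big)=2\sum_i d(y,m_i), \]
with equality at $y=x$. So $x$ minimizes the right-hand side, and the first variation formula gives
\begin{equation}\label{eq:balance}
\sum_i\cos\angle(v,u_i)\leq0\qquad\text{for all }v\in\Sigma_x.
\end{equation}

Let $\alpha_i$ be the angle, at the vertex corresponding to $x$, of the comparison triangle of $(x,\gamma_ix,\gamma_{i+1}x)$. By \eqref{eq:cos}, $\angle(u_i,u_{i+1})\leq\alpha_i$. Each corner of each face of $S$ occurs exactly once around $o$, so
\begin{equation}\label{eq:theta}
\theta:=\sum_i\alpha_i=(4g-2)\pi-A(x)\leq2\pi.
\end{equation}
Put $s_i=\alpha_1+\dots+\alpha_{i-1}$ for $1\leq i\leq n+1$.

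\begin{lem}\label{l:circle}
No triangle $\Delta^T(x)$ is degenerate, $\theta=2\pi$, and there is a distance-preserving map $c:\R/2\pi\Z\to\Sigma_x$ with $c(s_i)=u_i$ for all $i$.
\end{lem}

\begin{proof}
Whenever $\alpha_i<\pi$, let $c:[s_i,s_{i+1}]\to\Sigma_x$ run at constant speed along the shortest arc from $u_i$ to $u_{i+1}$. This map is $1$-Lipschitz.

Suppose that a triangle is degenerate. Its angles are $0,0,\pi$ and it is the only such triangle, so exactly one $\alpha_i$ equals $\pi$, say $\alpha_n$. Then $c$ is defined on $[0,s_n]$, and $s_n=\theta-\pi\leq\pi$. The direction $v=c(s_n/2)$ satisfies $\angle(v,u_i)\leq\pi/2$ for all $i$. The inequality is strict when $0<s_i<s_n$, which happens for some $i$ because the other triangles have positive angles. This contradicts \eqref{eq:balance}.

So $0<\alpha_i<\pi$ for all $i$, and $c$ is a $1$-Lipschitz map on $\R/\theta\Z$. Fix $k$, let $v=c(s_k+\theta/2)$, and let $\delta_i$ be the distance from $s_k$ to $s_i$ in $\R/\theta\Z$. Then
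\[ \angle(u_k,u_i)\leq\delta_i\qquad\text{and}\qquad\angle(v,u_i)\leq\theta/2-\delta_i\leq\pi-\delta_i. \]
Hence the numbers $\cos\angle(u_k,u_i)+\cos\angle(v,u_i)$ are non-negative. By \eqref{eq:balance} their sum is at most $0$, so they all vanish. For $i=k$ this says that $\angle(v,u_k)=\pi$.

It follows that $\theta=2\pi$ and that $c$ is isometric on every interval $[s_k,s_k+\pi]$. The interiors of these intervals cover the circle, since all $\alpha_i<\pi$. Thus $c$ is a closed local geodesic of length $2\pi$, that is, a great circle.
\end{proof}

We can now prove the proposition. By Lemma \ref{l:circle} and \eqref{eq:theta}, the triangles $\Delta^T(x)$ are non-degenerate and have total area $(4g-4)\pi$. The gluing of subsection \ref{ss:small} therefore applies with $t=0$. It gives a Fuchsian representation $j$ and an equivariant $1$-Lipschitz map $f:\H^2\to M$, which sends $o$ to $x$ and is isometric on each edge.

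Take polar coordinates $(r,s)$ around $o$ in which the edge $[o,\gamma_io]$ has argument $s_i$. Call the point $(r,s)$ \emph{good} if $f$ sends it to a point at distance $r$ from $x$ in the direction $c(s)$. The points of the edges at $o$ are good. By \eqref{eq:cos} and Lemma \ref{l:circle}, $f$ does not decrease the distance between two good points, so it preserves that distance.

Two boundary points of a face lie on two sides with a common vertex, and by equivariance we may take this vertex to be $o$. So $f$ preserves their distance. It is therefore isometric on every chord of the face, hence on the face itself.

Now let $(r,s)$ be a point other than $o$ of the face $(o,\gamma_io,\gamma_{i+1}o)$. Its image lies at distance $r$ from $x$, in a direction making angles $s-s_i$ and $s_{i+1}-s$ with $u_i$ and $u_{i+1}$. These angles add up to $\angle(u_i,u_{i+1})<\pi$, so the direction is $c(s)$. Thus the union of the faces around $o$ consists of good points, and $f$ is isometric on it.

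The translates of the interior of this union cover $\H^2$. So $f$ maps geodesics to local geodesics with the same speed. These are minimizing in $M$, hence $f$ preserves all distances. It is a totally geodesic isometric embedding, given by $f(r,s)=\exp_x(r\,c(s))$. This proves Proposition \ref{p:large} and Theorem \ref{t:main}. \qed

\section{Extension of the proof to $\CAT(-1)$ spaces}\label{s:cat}

The same argument recovers the generalization of Theorem \ref{t:main} obtained in \cite{MB}.

\begin{theo}[Martin-Baillon]
Let $M$ be a complete $\CAT(-1)$ space and $\rho:\Gamma\to\Isom(M)$ a representation. There are a Fuchsian representation $j$ and a $(j,\rho)$-equivariant map $\H^2\to M$ which is either $\lambda$-Lipschitz for some $\lambda<1$, or distance-preserving.
\end{theo}

\begin{proof}
Use Alexandrov angles, and let $\Sigma_x$ be the completed space of directions at $x$. The facts of subsection \ref{ss:facts} remain true, and so does the first variation formula for the distance to a point \cite[Corollary II.3.6]{BH}. Apart from the closing formula for $f$, which is not needed here, the manifold structure was used in three places.

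First, in Lemma \ref{l:fill}. In a $\CAT(-1)$ space, the statement of this lemma is the case of triangles in Reshetnyak's majorization theorem \cite{Reshetnyak}.

Second, in deducing that $E$ has a minimum from the boundedness of its sublevel sets. These sets are closed and convex, and in a complete $\CAT(0)$ space a decreasing sequence of non-empty bounded closed convex sets has a common point \cite[Chapter 2]{Bacak}.

Third, in two properties of $\Sigma_x$: points at distance less than $\pi$ are joined by a unique shortest arc, and local geodesics of length at most $\pi$ are minimizing. Both hold because $\Sigma_x$ is a $\CAT(1)$ space \cite[Theorem II.3.19 and Proposition II.1.4]{BH}.
\end{proof}

\section{Perspectives}

Our construction relies on having a single angle to adjust. A triangulation of an orbifold with several cone points imposes one equation at each of them, and we do not reprove the extension of Theorem \ref{t:main} to lattices with torsion given in \cite{DT}. Nor do we describe the set of all Fuchsian representations that strictly dominate $\rho$, which Tholozan \cite{Tholozan} parametrized using harmonic maps. It would be interesting to know whether these two results have similarly elementary proofs.

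\end{document}
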